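\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sik}{\tilde{\mathcal{S}}}
\newcommand{\Sp}{\mathcal{S}p(SL_n)}
\newcommand{\Spn}{\mathcal{S}p^n(SL_n)}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\Tang}{\mathfrak{S}_n^b}
\newcommand{\Sk}{\mathbf{Skmod}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\web}[1]{\begin{tikzpicture}[baseline=-0.5ex,scale=0.6,thick]#1\end{tikzpicture}}

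\title{A short proof of the comparison between $SL_n$ spider categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K31, 17B37}
\keywords{Webs, Hecke algebras, standard tableaux, skein modules}

\begin{document}

\begin{abstract}
We give a short proof of Poudel's theorem that Sikora's $SL_n$ web category is equivalent, as a ribbon category, to the full subcategory of the Cautis--Kamnitzer--Morrison spider generated by the standard representation and its dual. The same argument proves the conjecture of L\^e and Sikora on the kernel of the Reshetikhin--Turaev functor, over any commutative ring in which $[1],\dots,[n]$ are invertible. Sikora's relations straighten webs into a family indexed by standard Young tableaux, and the tensors of this family have distinct leading terms. No completeness theorem for webs and no Howe or Schur--Weyl duality is used. The isomorphism between the corresponding skein modules follows.
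\end{abstract}

\maketitle

\section{Introduction}

Kuperberg's spiders \cite{Kup} describe the representation categories of the rank two quantum groups by diagrams and local relations. For $U_q(\mathfrak{sl}_n)$ there are two widely used analogues. The first has trivalent vertices and edges labeled by exterior powers of the standard representation $V$. It goes back to Murakami, Ohtsuki and Yamada \cite{MOY} and to Morrison \cite{Mor}. Cautis, Kamnitzer and Morrison \cite{CKM} proved by skew Howe duality that its relations are complete, and Elias \cite{Eli} proved this over $\mathbb{Z}[q^{\pm1}]$ with his light ladders. The second is due to Sikora \cite{Sik}. It has unlabeled edges, crossings, $n$-valent sources and sinks, and only four relations. Morrison \cite{Mor} asked whether these four relations imply all the others.

L\^e and Sikora made the question precise. Write $\Tang$ for the linear category of Sikora's tangles, $\Cn$ for the category of tensor products of $V$ and $V^*$, and $RT_0\colon\Tang\to\Cn$ for the Reshetikhin--Turaev functor.

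\begin{conjecture}[\cite{LS}]\label{conj}
Sikora's relations \eqref{S1}--\eqref{S4} generate $\ker RT_0$ as a monoidal ideal.
\end{conjecture}

Poudel \cite{Pou} proved the conjecture over integral domains in which $[1],\dots,[n]$ are invertible. He first identifies Sikora's quotient category $\Sik$ with a full subcategory $\Spn$ of the CKM spider $\Sp$. To do so he removes the edge labels one at a time through a chain of intermediate categories, checks the web relations at each stage, and constructs an inverse functor. The conjecture is then deduced from the completeness theorem of \cite{CKM}.

We argue in the opposite order, and prove the conjecture directly. It suffices to consider webs from the empty object to $kn$ upward strands. Such a web is a combination of braids placed on top of $k$ sources. The antisymmetrizer on $n+1$ strands vanishes in $\Sik$, and this reduces the braids to those given by standard tableaux with $n$ rows and $k$ columns. The tensor attached to such a tableau has the row word of the tableau as its leading term, so no further relation can hold. The argument applies to any functor that takes the usual values on a crossing and on a source. It therefore also shows that the functor $\Sik\to\Spn$ is faithful. We need no intermediate categories and no inverse functor, and the only substantial computation with trivalent webs is one recursion (Lemma \ref{antisym}).

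The techniques are classical. The straightening is the Garnir argument for Specht modules, in the Hecke algebra form of Dipper and James \cite{DJ}. Leading terms were used to prove the independence of other families of webs in \cite{Wes,Eli}. The description of the representation category through a Hecke generator and a determinant goes back to Kazhdan and Wenzl \cite{KW}; see also \cite{Pin}. The closest statement for $\mathfrak{gl}_n$ is \cite[Theorem 1.3]{Bru}: for generic $q$, the antisymmetrizer on $n+1$ strands generates the kernel of the functor on the HOMFLYPT category. For the corresponding fact about Hecke algebras see \cite{Har}. The comparison functor and Lemma \ref{antisym} are in \cite{Pou}. The replacement of a labeled edge by parallel strands appears in \cite{Sik,Mor,Pou}. We use none of these results as input.

Apart from textbook facts on ribbon categories, Hecke algebras and divided powers, we quote only that the defining relations of the two web categories hold for representations. This is the direction of \cite{Sik} and \cite{CKM} that amounts to checking matrix identities.

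\subsection{Main results}
Let $R$ be a commutative ring with a unit $q^{1/n}$, in which $[1],\dots,[n]$ are invertible. Over $R$ we prove the three main theorems of \cite{Pou}.
\begin{itemize}
\item Theorem \ref{kernel}: Conjecture \ref{conj} holds, and $\Sik$ is equivalent to $\Cn$ as a ribbon category.
\item Theorem \ref{comparison}: $\Sik$ and $\Spn$ are isomorphic ribbon categories.
\item Theorem \ref{skein}: for every oriented $3$-manifold, the skein modules defined by $\Sik$ and by $\Sp$ are isomorphic.
\end{itemize}
The ring need not be a domain. Remark \ref{counter} shows that the hypothesis on the quantum integers cannot simply be omitted.

\subsection{Outline}
Sections \ref{prelim} and \ref{categories} fix notation and recall the categories. Section \ref{relations} draws the consequences of Sikora's relations that we need. Section \ref{basis} constructs the basis and proves the conjecture. Section \ref{toCKM} makes the comparison with the CKM spider, and Section \ref{skeinsec} treats skein modules.

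\section{Preliminaries}\label{prelim}

\subsection{Coefficients}
Fix $n\ge2$ and a ring $R$ as above. We write $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, and $[k]!$ and $\qbin{k}{l}$ for the quantum factorials and binomial coefficients. The notation $f\doteq g$ means that $f$ is a unit of $R$ times $g$.

\subsection{Categories}
All categories and functors are $R$-linear, and our conventions for ribbon categories are those of \cite{Tur}. Diagrams are read upward, so $fg$ is $f$ placed above $g$. The dual $f^*$ is $f$ rotated by a half turn. We write $\tr f$ for the partial trace that closes the rightmost strand of $f$. An object $X$ is a \emph{retract} of $Y$ if $\id_X$ factors through $Y$. Retractions can be tensored and dualized.

\subsection{Hecke algebras}
The Hecke algebra $H_m$ is generated by $T_1,\dots,T_{m-1}$, subject to the braid relations and $(T_i-q)(T_i+q^{-1})=0$. It has a basis $T_w$, $w\in S_m$, with $T_uT_w=T_{uw}$ whenever $\ell(uw)=\ell(u)+\ell(w)$. Let $\chi\colon H_m\to R$ be the character $T_i\mapsto-q^{-1}$. The \emph{antisymmetrizer} $A_m=\sum_{w\in S_m}(-q)^{-\ell(w)}T_w$ satisfies
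\begin{equation}\label{absorb}
hA_m=A_mh=\chi(h)A_m\quad(h\in H_m),\qquad \chi(A_m)=q^{-m(m-1)/2}[m]!.
\end{equation}
In particular $\chi(A_m)$ is a unit for $m\le n$. Splitting $S_{k+l}$ into cosets of $S_k\times S_l$ gives
\begin{equation}\label{coset}
A_{k+l}=\sum_{d}(-q)^{-\ell(d)}\,T_d\,(A_k\otimes A_l),
\end{equation}
where $d$ runs over the permutations that increase on the first $k$ and on the last $l$ positions.

\section{The braided categories}\label{categories}

\subsection{The Sikora category}
The objects of $\Tang$ are finite sequences of signs. Its morphisms are linear combinations of isotopy classes of oriented ribbon graphs in a cube, all of whose coupons are $n$-valent sources or sinks:
\[
s=\web{\draw[->](0,-.6)--(-1.1,.6);\draw[->](0,-.6)--(-.5,.6);\draw[->](0,-.6)--(1.1,.6);\node at (.25,.45){$\scriptstyle\cdots$};\fill(0,-.6)circle(3pt);}\colon\emptyset\to+^n,
\qquad
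t=\web{\draw[>-](-1.1,-.6)--(0,.6);\draw[>-](-.5,-.6)--(0,.6);\draw[>-](1.1,-.6)--(0,.6);\node at (.25,-.45){$\scriptstyle\cdots$};\fill(0,.6)circle(3pt);}\colon+^n\to\emptyset,
\qquad
T=q^{1/n}\,\web{\draw[->](-.6,-.6)--(.6,.6);\draw(.6,-.6)--(.15,-.15);\draw[->](-.15,.15)--(-.6,.6);}\,.
\]
The last formula defines a rescaled positive crossing $T$. A choice of an object $X$ and of morphisms $\mathbf 1\to X^{\otimes n}$ and $X^{\otimes n}\to\mathbf 1$ in a ribbon category determines a ribbon functor from $\Tang$ to that category \cite[Theorem I.2.5]{Tur}.

The category $\Sik$ is the quotient of $\Tang$ by the monoidal ideal generated by the relations of \cite[Theorem 1]{Sik}. In terms of $T$ they read
\begin{align}
T-T^{-1}&=(q-q^{-1})\id_{++},\label{S1}\\
\tr T&=q^{n}\id_+,\label{S2}\\
st&=q^{n(n-1)}A_n,\label{S3}\\
\tr\id_+&=[n].\label{S4}
\end{align}
These are the HOMFLYPT, kink, source--sink and unknot relations. By \eqref{S1}, $H_m$ maps to $\End(+^m)$, with $T_i$ acting as $T$ on strands $i$ and $i+1$. We use the same symbol for an element of $H_m$ and its image. Other normalizations of the vertices, such as that of \cite{LS}, change the scalar in \eqref{S3} by a unit. This does not affect the arguments.

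\subsection{The CKM braided category}
The objects of $\Sp$ are sequences in $\{1^\pm,\dots,(n-1)^\pm\}$, and $\Spn$ is the full subcategory on the sequences in $\{1^\pm\}$. As in \cite{Pou}, $\Sp$ is the ribbon category presented by webs with crossings, modulo isotopy, the relations (2.3)--(2.10) of \cite{CKM}, and the formula that expands a crossing into planar webs. Planar webs are built from cups, caps, and the merges and splits
\[
M_{k,l}\colon k^+\otimes l^+\to(k+l)^+,\qquad M'_{k,l}\colon(k+l)^+\to k^+\otimes l^+\qquad(k,l\ge1,\ k+l\le n).
\]
Here we follow the convention of \cite[\S2.1]{CKM} that an edge labeled $n$ is erased. Thus $n^+$ is the empty object, and the tags are $M_{k,n-k}$ and $M'_{k,n-k}$, up to sign and bending of edges.

Put $B=M'_{1,1}M_{1,1}$, and again write $T$ for $q^{1/n}$ times the positive crossing of two upward strands labeled $1$. We use the following instances of the relations, with all labels at most $n$:
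\begin{gather}
M_{k+l,r}(M_{k,l}\otimes\id)=M_{k,l+r}(\id\otimes M_{l,r}),\qquad
(M'_{k,l}\otimes\id)M'_{k+l,r}=(\id\otimes M'_{l,r})M'_{k,l+r},\label{assoc}\\
M_{k,l}M'_{k,l}=\qbin{k+l}{k}\id,\qquad \tr\id_{1^+}=[n],\qquad \tr B=[n-1]\id_{1^+},\label{bubble}\\
M'_{k,1}M_{k,1}=(M_{k-1,1}\otimes\id)(\id\otimes B)(M'_{k-1,1}\otimes\id)-[k-1]\id\qquad(2\le k<n),\label{square}\\
T=q\id-B.\label{cross}
\end{gather}
The first three lines come from \cite[(2.6); (2.4) and (2.5); (2.10)]{CKM} respectively. The last is the crossing formula, normalized as in \cite[\S6]{Pou}.

\subsection{The representation category}\label{rep}
Let $U_q(\mathfrak{sl}_n)$ be Lusztig's integral form \cite{Lus}, with scalars extended to $R$ and with $\Delta(E_i)=E_i\otimes K_i+1\otimes E_i$. Its standard module $V$ has basis $e_1,\dots,e_n$, with $E_ie_j=\delta_{j,i+1}e_i$. The category $\Cn$ consists of the modules isomorphic to tensor products of copies of $V$ and $V^*$. Its morphisms preserve weights and commute with the divided powers $E_i^{(p)}$ and $F_i^{(p)}$.

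\begin{definition}\label{standard}
A monoidal functor $\Phi\colon\Sik\to\Cn$ with $\Phi(+)=V$ is \emph{standard} if
\begin{enumerate}
\item[(i)] $\Phi(T)(e_i\otimes e_j)\in e_j\otimes e_i+R\,e_i\otimes e_j$ for all $i,j$;
\item[(ii)] $\Phi(s)=\sum_{w\in S_n}c_w\,e_{w(1)}\otimes\dots\otimes e_{w(n)}$, where the $c_w$ are units.
\end{enumerate}
\end{definition}

These conditions do not depend on how the basis is numbered. We quote two facts.

First, the ribbon functor $RT_0$ respects \eqref{S1}--\eqref{S4}, and so induces a ribbon functor $RT\colon\Sik\to\Cn$ \cite{Sik,LS}. It sends $T$ to the operator
\begin{equation}\label{Rmatrix}
e_i\otimes e_j\longmapsto
\begin{cases}
e_j\otimes e_i&i<j,\\
q\,e_i\otimes e_i&i=j,\\
e_j\otimes e_i+(q-q^{-1})\,e_i\otimes e_j&i>j,
\end{cases}
\end{equation}
and $s$ to a unit multiple of $\sum_w(-q)^{-\ell(w)}e_{w(1)}\otimes\dots\otimes e_{w(n)}$. Hence $RT$ is standard.

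Second, there is a monoidal functor $\Gamma$ from $\Sp$ to $U_q(\mathfrak{sl}_n)$-modules with $\Gamma(k^+)=\Lambda^k_qV$ \cite[\S\S3.1, 3.2, 6]{CKM}. It sends $q\id-B$ to \eqref{Rmatrix}. The module $\Lambda_q^kV$ has a basis $x_J$ indexed by the $k$-element subsets of $\{1,\dots,n\}$. The vector $\Gamma(M'_{k,l})x_J$ is the sum of all $x_{J'}\otimes x_{J''}$ with $J=J'\sqcup J''$ and $|J'|=k$, each multiplied by a signed power of $q$.

All the matrices involved have entries in $\mathbb{Z}[q^{\pm1/n}]$, so both facts hold over $R$.

\section{Consequences of Sikora's relations}\label{relations}

In this section all morphisms are taken in $\Sik$.

\begin{lemma}\label{braids}
If $n\nmid m-l$, then $\Hom(+^l,+^m)=0$. If $m=l+kn$ with $k\ge0$, then
\[
\Hom(+^l,+^m)=H_m\,(s^{\otimes k}\otimes\id_{+^l}).
\]
In particular $\End(+)=R\id_+$.
\end{lemma}

\begin{proof}
Counting the ends of edges shows that a graph from $+^l$ to $+^m$ has $(m-l)/n$ more sources than sinks. This proves the first claim. For the second, any sink can be brought next to a source by an isotopy, and the pair can be removed by \eqref{S3}. So we may assume that there are $k$ sources and no sinks. Pulling the sources to the bottom left, we write the graph as $D(s^{\otimes k}\otimes\id)$, where $D$ is a framed tangle from $+^m$ to $+^m$.

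That $D$ lies in the image of $H_m$ is the usual HOMFLYPT induction on the number of crossings (cf.\ \cite[Theorem 1.2]{Bru}). Modulo diagrams with fewer crossings, \eqref{S1} lets us switch any crossing at the cost of a unit. So we may assume that the diagram of $D$ is descending. Up to framing, it is then isotopic to a braid together with a split unlink. By \eqref{S2} and \eqref{S4} it is a multiple of that braid.
\end{proof}

\begin{lemma}\label{three}
\leavevmode
\begin{enumerate}
\item[(a)] $T_is=-q^{-1}s$ for $1\le i<n$.
\item[(b)] Every object is a retract of $+^m$ for some $m$.
\item[(c)] $A_{n+1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the well-known partial trace of an antisymmetrizer. Let $0\le k\le n$. For $l=1$, the braids $T_d$ in \eqref{coset} are $1$ and $T_{k-j+1}\cdots T_{k}$ with $1\le j\le k$. Hence \eqref{S2}, \eqref{S4} and \eqref{absorb} give
\begin{equation}\label{trace}
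\tr A_{k+1}=\Bigl([n]+\sum_{j=1}^{k}(-q)^{-j}\,q^n\,(-q)^{-(j-1)}\Bigr)A_k=q^{-k}[n-k]\,A_k .
\end{equation}
The scalar on the right is a unit when $k<n$.

(a) Closing all $n$ strands of $st$ gives $ts$. By \eqref{S3} and \eqref{trace}, $ts\doteq\id_\emptyset$. Also $T_ist=-q^{-1}st$ by \eqref{S3} and \eqref{absorb}. Now compose on the right with $s$.

(b) Closing only the last $n-1$ strands of $st$ gives a unit multiple of $\id_+$, for the same reason. In this diagram a horizontal line between the sink and the source meets just $n-1$ strands, all directed downward. So $+$ is a retract of $-^{\,n-1}$. Dually, $-$ is a retract of $+^{n-1}$, and tensor products give the general case.

(c) By \eqref{absorb} and \eqref{S3},
\[
A_{n+1}\doteq(A_n\otimes\id_+)A_{n+1}(A_n\otimes\id_+)\doteq(s\otimes\id_+)\,f\,(t\otimes\id_+),
\]
where $f=(t\otimes\id_+)A_{n+1}(s\otimes\id_+)\in\End(+)$. By Lemma \ref{braids}, $f$ is a scalar, so $A_{n+1}=c\,A_n\otimes\id_+$ for some $c\in R$. Taking partial traces and using \eqref{trace} with $k=n$ gives $c[n]A_n=0$. Since $[n]$ is a unit, $cA_n=0$, and so $A_{n+1}=0$.
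\end{proof}

\section{A basis indexed by standard tableaux}\label{basis}

Let $\lambda$ be a Young diagram with $m$ boxes and at most $n$ rows. Number its boxes $1,\dots,m$ down the columns, starting from the left. We identify $w\in S_m$ with the filling of $\lambda$ that has $w(j)$ in box $j$. It is a \emph{standard tableau} if its rows and columns increase.

\subsection{Spanning}
Let $m=kn$, and let $\lambda$ be the rectangle with $n$ rows and $k$ columns. Put
\[
z_w=T_w\,s^{\otimes k}\in\Hom_{\Sik}(\emptyset,+^m)\qquad(w\in S_m).
\]
Each source corresponds to one column. By Lemma \ref{three}(a), $T_is^{\otimes k}=-q^{-1}s^{\otimes k}$ whenever boxes $i$ and $i+1$ lie in the same column.

\begin{lemma}\label{span}
The $z_w$ with $w$ standard span $\Hom_{\Sik}(\emptyset,+^m)$.
\end{lemma}

\begin{proof}
The $z_w$ with $w$ arbitrary span, by Lemma \ref{braids}. It is enough to show that if $w$ is not standard, then $z_w$ is a combination of elements $z_{w'}$ with $\ell(w')<\ell(w)$.

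If $w(i)>w(i+1)$ for two boxes of one column, then $T_w=T_{w'}T_i$ with $w'$ shorter, and $z_w=-q^{-1}z_{w'}$.

Otherwise the columns increase, and $w(i)>w(i+n)$ for some $i$. The $n+1$ boxes $I=\{i,\dots,i+n\}$ form a bottom part $I'$ of one column and a top part $I''$ of the next. Every entry in $I'$ exceeds every entry in $I''$. Let $D$ be the set of permutations of $I$ that increase on $I'$ and on $I''$. Its unique longest element $g$ is the one whose values on $I'$ exceed its values on $I''$. So $w=ug$, where $u$ increases on $I$, and consequently $T_uT_d=T_{ud}$ for all $d\in D$.

Apply $A_{n+1}=0$ to the strands $I$ of $s^{\otimes k}$, and expand it by \eqref{coset}. The factor $A_{|I'|}\otimes A_{|I''|}$ acts on $s^{\otimes k}$ by the unit $\chi(A_{|I'|})\chi(A_{|I''|})$. Cancelling this unit and multiplying by $T_u$ gives
\[
\sum_{d\in D}(-q)^{-\ell(d)}z_{ud}=0 .
\]
The term $d=g$ is a unit times $z_w$, and in all other terms $ud$ is shorter than $w$.
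\end{proof}

\subsection{Leading terms}
For a word $a=a_1\cdots a_m$ in the letters $1,\dots,n$, put $e_a=e_{a_1}\otimes\dots\otimes e_{a_m}$. We order words of the same length by the last letter in which they differ. The \emph{leading word} of a nonzero vector of $V^{\otimes m}$ is the largest word that occurs in it.

The \emph{content} of a word is $(\mu_1,\dots,\mu_n)$, where $\mu_i$ counts the letters $i$. It is \emph{dominant} if $\mu_1\ge\dots\ge\mu_n$. A \emph{lattice word} is a word whose initial segments all have dominant content. The \emph{row word} $y(w)$ of a standard tableau $w$ has as its $j$th letter the number of the row containing the entry $j$. The map $y$ is a bijection from standard tableaux of shape $\lambda$ to lattice words of content $\lambda$.

Call a word $a$ \emph{adapted to $\lambda$} if, for each column of $\lambda$, the letters $a_j$ with $j$ in that column form a permutation of $1,\dots,h$, where $h$ is the height of the column. Let $a^\lambda$ be the adapted word in which all these permutations are increasing.

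\begin{lemma}\label{lead}
Let $\Phi$ be a standard functor, $w$ a standard tableau of shape $\lambda$, and $a$ a word adapted to $\lambda$. Then
\[
\Phi(T_w)e_a=\delta_{a,a^\lambda}\,e_{y(w)}+(\text{a combination of }e_b\text{ with }b<y(w)).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let the entry $m$ lie in box $j$ and row $r$. Deleting this box leaves a standard tableau $w'$ of some shape $\lambda'$, and
\[
T_w=(T_{w'}\otimes\id_+)\,T_{m-1}\cdots T_{j+1}T_j,\qquad y(w)=y(w')\,r .
\]
Box $j$ is a corner, so its column has height $r$ and all later columns are shorter. Thus $a_j\le r$, and $a_i<r$ for $i>j$.

By Definition \ref{standard}(i), each factor $T_i$ either exchanges the letters in positions $i$ and $i+1$ or leaves them in place. So the resulting word ends in a letter smaller than $r$, unless $a_j=r$ and this letter moves at every step. That term has coefficient $1$. Hence
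\[
\Phi(T_{m-1}\cdots T_j)e_a=\delta_{a_j,r}\,e_{a'}\otimes e_r+(\text{terms ending in a letter smaller than }r),
\]
where $a'$ is $a$ with its $j$th letter deleted. The factor $T_{w'}\otimes\id_+$ does not change the last letter. If $a_j<r$, then $a\ne a^\lambda$ and we are done. If $a_j=r$, then $a'$ is adapted to $\lambda'$, and $a'=a^{\lambda'}$ exactly when $a=a^\lambda$. The induction hypothesis finishes the proof.
\end{proof}

The next lemma is needed only for fullness.

\begin{lemma}\label{lattice}
Let $0\ne x\in V^{\otimes m}$ be a combination of words of one dominant content $\mu$. If $E_i^{(p)}x=0$ for all $i$ and all $p\ge1$, then the leading word of $x$ is a lattice word.
\end{lemma}

\begin{proof}
Again we use induction on $m$. Write $x=x'\otimes e_r+\sum_{j<r}x_j\otimes e_j$ with $x'\ne0$. The operators $E_i^{(p)}$ never increase a letter. So the part of $E_i^{(p)}x$ that ends in $e_r$ is a unit times $E_i^{(p)}x'\otimes e_r$, and $x'$ is also killed by all the $E_i^{(p)}$.

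The content $\mu'$ of $x'$ is $\mu$ with $\mu_r$ lowered by one. If $\mu'$ were not dominant, we would have $r<n$ and $\mu'_r-\mu'_{r+1}=-1$. The commutation formula for divided powers \cite[3.1.9]{Lus} would then give
\[
E_r^{(p)}F_r^{(p)}x'=\qbin{-1}{p}x'=(-1)^px'\qquad\text{for all }p .
\]
This is impossible, because $F_r^{(p)}x'=0$ for $p\ge m$. So $\mu'$ is dominant, and by induction the leading word of $x'$ is a lattice word. Appending $r$ gives the leading word of $x$. Since $\mu$ is dominant, this is a lattice word too.
\end{proof}

\subsection{Proof of the conjecture}

\begin{theorem}\label{main}
Every standard functor $\Phi\colon\Sik\to\Cn$ is fully faithful. Moreover, the $z_w$ with $w$ standard form a basis of $\Hom_{\Sik}(\emptyset,+^{kn})$.
\end{theorem}

\begin{proof}
Consider first the map $\Hom_{\Sik}(\emptyset,+^m)\to\Hom_{\Cn}(R,V^{\otimes m})$. Its target is the space of invariant vectors. An invariant vector is killed by the $E_i^{(p)}$ and has weight zero, so each of its words contains all letters equally often. If $n\nmid m$, both spaces therefore vanish, the first by Lemma \ref{braids}.

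Let $m=kn$ and let $\lambda$ be the rectangle. By Definition \ref{standard}(ii), $\Phi(s^{\otimes k})$ is a combination of adapted words in which $a^\lambda$ has a unit coefficient. By Lemma \ref{lead}, for $w$ standard, $\Phi(z_w)$ has leading word $y(w)$ with a unit coefficient. These words are distinct, so the vectors $\Phi(z_w)$ are linearly independent. Together with Lemma \ref{span}, this shows that the $z_w$ form a basis and that the map is injective.

By Lemma \ref{lattice}, the leading word of a nonzero invariant vector is $y(w)$ for some standard $w$. Subtracting a multiple of $\Phi(z_w)$ gives zero or an invariant vector with a smaller leading word. After finitely many steps we reach zero, so the map is surjective.

Next let $\nu$ be any object. By Lemma \ref{three}(b) there are $i\colon\nu\to+^m$ and $p\colon+^m\to\nu$ with $pi=\id$. If $f\colon\emptyset\to\nu$ has $\Phi(f)=0$, then $if=0$ by the first case, so $f=pif=0$. If $x\colon R\to\Phi(\nu)$ is a morphism, then $\Phi(i)x=\Phi(g)$ for some $g$, so $x=\Phi(pg)$. Thus $\Phi$ is bijective on $\Hom(\emptyset,\nu)$.

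Finally, bending strands identifies $\Hom(\eta,\nu)$ with $\Hom(\emptyset,\nu\otimes\eta^*)$. A monoidal functor preserves dualities, and so is compatible with this identification.
\end{proof}

\begin{theorem}\label{kernel}
Conjecture \ref{conj} holds over $R$, and $RT\colon\Sik\to\Cn$ is an equivalence of ribbon categories.
\end{theorem}

\begin{proof}
The ribbon functor $RT$ is standard, hence fully faithful, and it is essentially surjective by the definition of $\Cn$. Since $RT_0$ is the quotient functor $\Tang\to\Sik$ followed by $RT$, its kernel is the kernel of that quotient.
\end{proof}

\begin{remark}\label{counter}
Some hypothesis on $R$ is necessary. Take $n=4$, $R=\mathbb{F}_2$ and $q^{1/4}=1$. Map $\Tang$ to the symmetric category of $\mathbb{F}_2$-vector spaces by
\[
+\mapsto\mathbb{F}_2^{\,2},\qquad t\mapsto0,\qquad s\mapsto e_{1212}+e_{2121}.
\]
Relations \eqref{S1} and \eqref{S2} are clear, and \eqref{S4} reads $2=4$. Relation \eqref{S3} holds because $A_4$ acts as zero: a word of length four in two letters has a stabilizer of even order in $S_4$. The image of $(T_1+1)s$ is nonzero, so this element is not in the ideal generated by the relations. But $RT_0$ kills it.
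\end{remark}

\section{From the Sikora category to CKM}\label{toCKM}

\subsection{On generators}
In $\Sp$, let $\iota_k\colon k^+\to(1^+)^{\otimes k}$ and $\pi_k\colon(1^+)^{\otimes k}\to k^+$ be the trees of splits and of merges, for $1\le k\le n$. By \eqref{assoc} they do not depend on the shape of the tree, and by \eqref{bubble} their composite is a scalar:
\begin{equation}\label{trees}
\iota_{k+l}=(\iota_k\otimes\iota_l)M'_{k,l},\qquad
\pi_{k+l}=M_{k,l}(\pi_k\otimes\pi_l),\qquad
\pi_k\iota_k=[k]!\,\id .
\end{equation}
Let $\tau\colon\Tang\to\Spn$ be the ribbon functor with
\[
\tau(\pm)=1^\pm,\qquad\tau(s)=q^{n(n-1)/2}\iota_n,\qquad\tau(t)=\pi_n .
\]
In \cite{Pou} the power of $q$ is shared equally between $s$ and $t$. The two choices differ by rescaling $s$ and $t$ by inverse units.

\subsection{On relations}
By \eqref{bubble} we have $B^2=[2]B$. Hence $T=q\id-B$ satisfies \eqref{S1}, and $H_k$ maps to $\End((1^+)^{\otimes k})$. Put $B_i=q-T_i\in H_k$, so that $\chi(B_i)=[2]$.

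\begin{lemma}\label{antisym}
For $1\le k\le n$ we have $\iota_k\pi_k=q^{k(k-1)/2}A_k$ in $\Sp$.
\end{lemma}

\begin{proof}
Write $P_k=\iota_k\pi_k$. The case $k=1$ is trivial, and $P_2=B=qA_2$. Assume the formula for some $k$ with $2\le k<n$. Compose \eqref{square} with $\iota_k\otimes\id$ above and $\pi_k\otimes\id$ below, and insert $\id=\pi_{k-1}\iota_{k-1}/[k-1]!$ on the edge labeled $k-1$. By \eqref{trees}, the result is
\[
P_{k+1}=\frac{1}{[k-1]!}\,(P_k\otimes\id)\,B_k\,(P_k\otimes\id)-[k-1]\,P_k\otimes\id .
\]
By induction $P_k$ is the image of an element of $H_k$ on which $\chi$ equals $[k]!$. So $P_{k+1}$ is the image of an element $h\in H_{k+1}$ with
\[
\chi(h)=[k]!\,\bigl([2][k]-[k-1]\bigr)=[k+1]! .
\]
The tree $\iota_{k+1}$ can be drawn with $M'_{1,1}$ on top of any two adjacent strands. Since $BM'_{1,1}=[2]M'_{1,1}$, the algebra $H_{k+1}$ acts on $\iota_{k+1}$ through $\chi$. Therefore
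\[
\chi(A_{k+1})P_{k+1}=A_{k+1}P_{k+1}=A_{k+1}h=[k+1]!\,A_{k+1},
\]
and the formula for $k+1$ follows from \eqref{absorb}.
\end{proof}

\begin{lemma}\label{welldef}
The functor $\tau$ descends to a ribbon functor $\tau\colon\Sik\to\Spn$.
\end{lemma}

\begin{proof}
We have already checked \eqref{S1}. Relation \eqref{S4} is part of \eqref{bubble}. Relation \eqref{S2} follows from \eqref{bubble} and \eqref{cross}, since $q[n]-[n-1]=q^n$. Relation \eqref{S3} is Lemma \ref{antisym} with $k=n$.
\end{proof}

\subsection{Fullness and faithfulness of $\tau$}
For an object $X$ of $\Sp$, let $\hat X$ be the object of $\Spn$ obtained by replacing each $k^\pm$ with $k$ copies of $1^\pm$. Define $i_X\colon X\to\hat X$ and $p_X\colon\hat X\to X$ by
\[
i_{k^+}=\iota_k,\qquad p_{k^+}=\pi_k/[k]!,\qquad i_{k^-}=p_{k^+}^*,\qquad p_{k^-}=i_{k^+}^*,
\]
and by tensor products for sequences. Then $p_Xi_X=\id_X$ and $i_{X^*}=p_X^*$. For $f\colon X\to Y$, put $\hat f=i_Yfp_X$. The assignment $f\mapsto\hat f$ is linear, respects composition and tensor products, and fixes $\Spn$.

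\begin{lemma}\label{full}
For every morphism $f$ of $\Sp$, the morphism $\hat f$ is in the image of $\tau$. In particular $\tau$ is full.
\end{lemma}

\begin{proof}
Crossings expand into planar webs, so it suffices to treat identities, cups, caps, merges and splits. By Lemma \ref{antisym}, each $P_k=\iota_k\pi_k$ is in the image of $\tau$. If $f$ is an identity, cup or cap labeled $k$, then $\hat f$ is $P_k/[k]!$, possibly rotated or bent. If $k+l<n$, then \eqref{trees} gives $\hat M_{k,l}\doteq P_{k+l}\doteq\hat M'_{k,l}$. If $k+l=n$, it gives $\hat M_{k,l}\doteq\tau(t)$ and $\hat M'_{k,l}\doteq\tau(s)$.
\end{proof}

\begin{theorem}\label{comparison}
The functor $\tau\colon\Sik\to\Spn$ is an isomorphism of ribbon categories.
\end{theorem}

\begin{proof}
It is bijective on objects, and it is full by Lemma \ref{full}. By the formulas in Section \ref{rep}, $\Gamma\tau$ sends $T$ to \eqref{Rmatrix}. It sends $s$ to a unit multiple of $\Gamma(\iota_n)$, which is a sum of all the $e_{w(1)}\otimes\dots\otimes e_{w(n)}$ with signed powers of $q$ as coefficients. So $\Gamma\tau$ is standard. By Theorem \ref{main} it is faithful, and hence so is $\tau$.
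\end{proof}

\section{Skein module isomorphism}\label{skeinsec}

\begin{definition}
Let $\mathcal A$ be a ribbon category and $M$ an oriented $3$-manifold. The \emph{skein module} $\Sk_{\mathcal A}(M)$ is generated over $R$ by the isotopy classes of closed ribbon graphs in $M$, with edges colored by objects and coupons colored by morphisms of $\mathcal A$. A linear combination of graphs is set to zero if the graphs agree outside an embedded cube and the combination inside the cube evaluates to zero in $\mathcal A$.
\end{definition}

\begin{theorem}\label{skein}
For every oriented $3$-manifold $M$, the functor $\tau$ and the inclusion of $\Spn$ in $\Sp$ induce isomorphisms
\[
\Sk_{\Sik}(M)\cong\Sk_{\Spn}(M)\cong\Sk_{\Sp}(M).
\]
When $M$ is a thickened surface, these are isomorphisms of skein algebras.
\end{theorem}

\begin{proof}
The first map is an isomorphism by Theorem \ref{comparison}. We construct an inverse of the second. Given a graph $G$ colored by $\Sp$, form $\hat G$ as follows. Replace every color $X$ by $\hat X$ and every coupon $f$ by $\hat f$. Then put a coupon $i_Xp_X$ on each edge or circle that had color $X$. These new coupons are idempotent and slide along edges. So the class of $\hat G$ in $\Sk_{\Spn}(M)$ does not depend on their positions, or on how many of them an edge carries, as long as it carries at least one.

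Viewed in $\Sp$, each new coupon splits into $p_X$ and $i_X$. Slide these two apart along the edge. Each one cancels against a neighboring factor by $p_Xi_X=\id_X$; on a circle they cancel each other. This shows that $\hat G=G$ in $\Sk_{\Sp}(M)$.

Now suppose that the part of $G$ inside a cube evaluates to $f$. Wherever $G$ meets the boundary of the cube, place one of the idempotent coupons on each side of the boundary. The same cancellation shows that the part of $\hat G$ inside the cube evaluates to $\hat f$. Since $\hat f$ is linear in $f$, the assignment $G\mapsto\hat G$ respects the skein relations.

Thus $G\mapsto\hat G$ is a well-defined right inverse of the second map. It is also a left inverse, because $i_X$ and $p_X$ are identities when $X$ is in $\Spn$. For a thickened surface, all these maps commute with stacking.
\end{proof}

\end{document}
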